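\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\FLD}{\mathrm{FLD}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Arn}{\mathrm{Arn}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Formality of little disks and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the operads of little disks and framed little disks
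are formal over $\cc$, canonically and compatibly with comultiplication and with
the inclusion of one in the other. Arnold's logarithmic forms respect operadic
composition modulo a differential ideal generated by the centers of the disks,
and this ideal is acyclic by the homotopy formula of the Poincar\'e lemma. The
proof uses no compactification, Hodge theory, graph complex or associator.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\LD$ and $\FLD$ be the operads of little disks and framed little disks in
the plane. Each of their spaces is formal for a simple reason, found by Arnold
\cite{arnold}: its cohomology is represented by an algebra of logarithmic forms.
These forms are not preserved by operadic composition, and so formality of the
operads does not follow. In this paper we compute the discrepancy and show that
it lies in an explicit acyclic ideal. The result is an elementary proof of
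Vaintrob's canonical formality theorem \cite[Theorem 1]{vaintrob}. It treats both
operads at once, including their identities and their operations of arity zero.

\subsection{Relation to previous work}

Formality of $\LD$ is due to Tamarkin \cite{tamarkin}, who used associators, and
to Kontsevich \cite{kontsevich,lv}, who used graph complexes and integrals over
compactified configuration spaces. It was extended to $\FLD$ by \v Severa
\cite{severa} and by Giansiracusa and Salvatore \cite{gs}. Petersen
\cite{petersen} has a short proof for $\LD$, which rests on Drinfeld's theorem
\cite{drinfeld} that the Grothendieck--Teichm\"uller group surjects onto
$\qq^\times$. The proofs in \cite{ch,bh} also start from the action of this group.

The closest works are those of Vaintrob \cite{vaintrob} and of Dupont, Panzer and
Pym \cite{dpp}. Both carry out a proposal of Beilinson to deduce formality directly
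from logarithmic forms, and we take this idea from them. They replace the spaces
of disks by log schemes over $\overline{\mathcal M}_{0,n+1}$, where composition
preserves logarithmic forms exactly. To return to disks they need the
Kato--Nakayama comparison theorem and an equivalence between the compactified
operad and the operad of disks. In addition, \cite{vaintrob} uses Hodge theory
and separate arguments for $\LD$ and for identities, while \cite{dpp} develops
the theory of virtual morphisms. Here all of these steps are replaced by one
change of variables and one integral.

Several smaller ingredients are also borrowed. Our chain of quasiisomorphisms has
the shape of Kontsevich's, with an algebra of actual forms in place of the graph
complex. Ratios like our $u_{ij}$ appear in Drinfeld's asymptotic zones
\cite{drinfeld} and as coordinates on compactified configuration spaces
\cite{sinha}. Contraction along an Euler field is the classical proof of the
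Poincar\'e lemma and of its logarithmic version (cf.\ \cite{deligne}). Adjoining
logarithms of radii parallels \cite[Section 4]{vaintrob}. The formal passage from
functors to operads is the one used in \cite{ch,vaintrob}.

\subsection{Idea of proof and structure of paper}

Consider disks with centers $z_i$ and radii $a_i$, and put
$u_{ij}=a_i/(z_i-z_j)$. Insert into the $i$th disk a configuration with centers
$w_p$. The difference between a new center and an old one is
\[
(z_i+a_iw_p)-z_j=(z_i-z_j)(1+u_{ij}w_p).
\]
So Arnold's forms are preserved up to the error terms $\dlog(1+u_{ij}w_p)$. We
dispose of these by two observations.
\begin{enumerate}
\item Regard $z,a,u$ as independent variables. Composition is holomorphic in these
variables, and the error terms lie in the differential ideal generated by the
centers.
\item Rescaling all configurations by $t$ multiplies the centers by $t$, and fixes
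the $u_{ij}$ and Arnold's forms. Letting $t\to0$ contracts the ideal.
\end{enumerate}
Section \ref{sec:disks} makes the first observation precise and Section
\ref{sec:acyclic} the second. Section \ref{sec:chains} translates the result from
forms to chains by general facts that have nothing to do with disks. Section
\ref{sec:rational} shows that our model is defined over $\qq$. The only
substantial result about configuration spaces that we quote is Arnold's.

\subsection{The main theorems}

Chains and cochains have complex coefficients, and cdga means commutative
differential graded algebra. Operads are symmetric, have an identity and include
arity zero. The versions without identity or without arity zero follow by
restriction. As in \cite{vaintrob}, the $\infty$-category of operads of chain
complexes is obtained by inverting the aritywise quasiisomorphisms.

\begin{thm}\label{thm:main}
In the $\infty$-category of operads of chain complexes there is a commutative
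square
\[
\begin{tikzcd}
H_*(\LD)\arrow[r,"\simeq"]\arrow[d]&C_*(\LD)\arrow[d]\\
H_*(\FLD)\arrow[r,"\simeq"]&C_*(\FLD)
\end{tikzcd}
\]
whose vertical maps come from the inclusion $\LD\to\FLD$ and whose horizontal
maps are equivalences inducing the identity on homology. It lifts to a square of
operads in cocommutative coalgebras, with the comultiplications given by the
diagonals. The construction is canonical up to a contractible space of choices.
\end{thm}

We deduce this from two statements about ordinary cdgas. For a simplicial set
$K$, let $\Omega(K)$ be the cdga of compatible families of smooth complex forms on
its simplices. Integration is a natural quasiisomorphism $\Omega(K)\to C^*(K)$
\cite[Chapter 2]{dupont}. Write $SX$ and $S^\infty X$ for the simplicial sets of
continuous and of smooth simplices in $X$. A \emph{disk space} is a finite
product of spaces $\LD_n$ and $\FLD_n$. In Definition \ref{def:adm} we single out
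a category $\cP$ of disk spaces and smooth maps, closed under finite products.

\begin{thm}\label{thm:forms}
There is a functor $A$ from $\cP^{\op}$ to cdgas, with natural quasiisomorphisms
of cdgas
\[
H^*(X)\longleftarrow A(X)\longrightarrow\Omega(S^\infty X)\longleftarrow\Omega(SX)
\]
which together induce the identity of $H^*(X)$.
\end{thm}

\begin{thm}\label{thm:operads}
The inclusion $\LD\to\FLD$ is a morphism of operads in $\cP$.
\end{thm}

\section{Logarithmic forms and the operads of little disks}\label{sec:disks}

\subsection{Disk spaces and Arnold's forms}\label{sec:spaces}

A little disk is an embedding $x\mapsto z+ax$ of the unit disk into itself. We
call $z\in\cc$ its center and $a\in\cc^\times$ its radius. The space $\FLD_n$
consists of the $n$-tuples of disks with
\begin{equation}\label{eq:ineq}
|z_i|+|a_i|\le1,\qquad |a_i|+|a_j|\le|z_i-z_j|\quad(i\ne j),
\end{equation}
and $\LD_n$ is the subspace where all $a_i$ are real and positive. Operadic
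composition is composition of embeddings, and the identity is $(z,a)=(0,1)$.

On a disk space $X$ we write $z_i,a_i$ for the coordinates of all the factors. An
expression with two indices always refers to distinct disks of the same factor.
A radius is \emph{unframed} if it belongs to a factor $\LD_n$, and \emph{framed}
otherwise.

The space $X$ lies in the manifold $\widehat X$ obtained by replacing $\FLD_n$
with $\Conf_n(\cc)\times(\cc^\times)^n$ and $\LD_n$ with
$\Conf_n(\cc)\times\rr_{>0}^n$. Making \eqref{eq:ineq} strict gives an open subset
$X^\circ$ of $\widehat X$. The maps $(z,a)\mapsto(sz,s^2a)$, $0<s\le1$, preserve
$X$ and $X^\circ$. They send $X$ into $X^\circ$ when $s<1$, and any point of
$\widehat X$ into $X^\circ$ when $s$ is below a positive continuous function of
that point. Hence $X^\circ$ is dense in $X$, the inclusion $X^\circ\subset X$ is
a smooth homotopy equivalence, and $X\subset\widehat X$ is a homotopy equivalence.

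Smooth forms and maps on $X$ are by definition those that extend smoothly to a
neighborhood in $\widehat X$. They are determined by their restrictions to
$X^\circ$, so $d$ and pullback are well defined. The inclusion
$S^\infty X\subset SX$ is a homology equivalence, because this is true for the
manifold $X^\circ$. In particular a closed form $\omega$ has a class
$[\omega]\in H^*(X)$, natural for smooth maps.

Let $\Arn(X)$ be the algebra of forms generated by the $\dlog(z_i-z_j)$ and by
the $\dlog a_i$ for framed radii. Arnold's theorem \cite{arnold} says that the
algebra generated by the $\dlog(z_i-z_j)$ on $\Conf_n(\cc)$ maps isomorphically
onto $H^*(\Conf_n(\cc))$. By the K\"unneth formula for $\widehat X$,
\begin{equation}\label{eq:arnold}
\Arn(X)\xrightarrow{\ \cong\ }H^*(X),\qquad h\mapsto[h].
\end{equation}

Let $L(X)$ be the cdga generated by $\Arn(X)$ and the real functions $\log a_i$
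for unframed radii. These functions are independent coordinates that do not occur
in $\Arn(X)$, so $L(X)$ is the tensor product of $\Arn(X)$ with the polynomial
de Rham algebra in the $\log a_i$. Therefore
\begin{equation}\label{eq:L}
L(X)=\Arn(X)\oplus L_+(X),\qquad L_+(X)\text{ acyclic},
\end{equation}
where $L_+(X)$ is the differential ideal generated by the $\log a_i$. If all radii
are framed then $L(X)=\Arn(X)$.

\subsection{The algebra $A(X)$}

Introduce \emph{independent} complex variables $z_i$, $a_i$ and $u_{ij}$, where
$1\le i,j\le n$ and $i\neq j$. Let $U_n$ be the set defined by
\begin{equation}\label{eq:U}
|z_i|<1,\qquad |z_i|+|a_i|\le1,\qquad |u_{ij}|+|u_{ji}|\le1 .
\end{equation}
For a disk space $X$, let $U_X$ be the product of the sets $U_n$ corresponding to
its factors. A form or map is called holomorphic on $U_X$ if it is holomorphic on
an open neighborhood of $U_X$ in the ambient complex vector space. By
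\eqref{eq:ineq}, and because the radii are nonzero, the substitution
$u_{ij}=a_i/(z_i-z_j)$ defines a map
\[
c\colon X\longrightarrow U_X .
\]

\begin{defi}
Let $J(X)$ be the span of the forms
\begin{equation}\label{eq:J}
\zeta\wedge c^*\alpha\wedge\lambda ,
\end{equation}
where $\zeta$ is one of the $z_i$ or $dz_i$, the form $\alpha$ is holomorphic on
$U_X$, and $\lambda\in L(X)$. Put
\[
A(X)=L(X)+J(X),\qquad N(X)=L_+(X)+J(X).
\]
\end{defi}

The space $J(X)$ is stable under $d$ and under multiplication by $L(X)$ and by the
forms $c^*\alpha$, which include $z_i$ and $dz_i$. So $A(X)$ is a cdga of forms on
$X$, in which $J(X)$ and $N(X)$ are differential ideals.

\subsection{Composition maps}

\begin{defi}\label{def:adm}
A smooth map of disk spaces $f\colon X\to Y$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $c\circ f=F\circ c$ for some holomorphic map $F\colon U_X\to U_Y$;
\item[(b)] $f^*$ sends the centers of $Y$ into $J(X)$, the generators of $\Arn(Y)$
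into $A(X)$, and the logarithms of the unframed radii of $Y$ into $N(X)$.
\end{enumerate}
We write $\cP$ for the category of disk spaces and admissible maps.
\end{defi}

\begin{lm}\label{lm:functor}
Pullback along an admissible map preserves $J$, $A$ and $N$. Admissible maps form
a category with finite products, given by products of spaces.
\end{lm}

\begin{proof}
By (b), $f^*L(Y)\subset A(X)$ and $f^*L_+(Y)\subset N(X)$. The pullback of
\eqref{eq:J} is $f^*\zeta\wedge c^*F^*\alpha\wedge f^*\lambda$. It lies in $J(X)$,
since $f^*\zeta\in J(X)$ and $f^*\lambda\in A(X)$. This proves the first claim,
which implies that composites of admissible maps are admissible. Identities and
projections are admissible. A map to a product is admissible if its components
are, because $U_{Y\times Y'}=U_Y\times U_{Y'}$ and (b) is checked one factor at a
time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operads}]
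Permutations and the inclusions $\LD_n\to\FLD_n$ are admissible, with $F$ a
permutation of coordinates. The inclusion of the identity element is admissible
because $z$, $\dlog a$ and $\log a$ all pull back to zero.

It remains to treat the composition $\circ_i$ in either operad. Write $(z,a,u)$ for
the coordinates of the outer configuration, $(w,b,v)$ for those of the inner one,
and $(z',a',u')$ for those of the composite. Let $j,k\ne i$ label outer disks and
$p,q$ inner disks. (There may be no inner disks.) The coordinates $z_j$, $a_j$,
$u_{jk}$ are unchanged, and
\begin{equation}\label{eq:za}
z'_p=z_i+a_iw_p,\qquad a'_p=a_ib_p .
\end{equation}
Hence
\begin{equation}\label{eq:diff}
z'_p-z'_q=a_i(w_p-w_q),\qquad z'_p-z'_j=(z_i-z_j)(1+u_{ij}w_p),
\end{equation}
and so
\begin{equation}\label{eq:u}
u'_{pq}=v_{pq},\qquad
u'_{pj}=\frac{u_{ij}b_p}{1+u_{ij}w_p},\qquad
u'_{jp}=\frac{u_{ji}}{1+u_{ij}w_p}.
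\end{equation}
Define $F$ by \eqref{eq:za} and \eqref{eq:u}. It is holomorphic on $U_n\times U_m$,
where $|u_{ij}w_p|<1$. Its values satisfy \eqref{eq:U}, because
\begin{align*}
|z'_p|&\le|z_i|+(1-|z_i|)\,|w_p|<1,\\
|z'_p|+|a'_p|&\le|z_i|+|a_i|\,(|w_p|+|b_p|)\le1,\\
|u_{ij}b_p|+|u_{ji}|&\le|u_{ij}|(1-|w_p|)+(1-|u_{ij}|)
=1-|u_{ij}w_p|\le|1+u_{ij}w_p| .
\end{align*}
This proves (a).

For (b), equation \eqref{eq:za} shows that $z'_p\in J$ and
$\dlog a'_p=\dlog a_i+\dlog b_p\in L$. In the unframed case it also gives
$\log a'_p=\log a_i+\log b_p\in L_+$. Finally, by \eqref{eq:diff},
\begin{align*}
\dlog(z'_p-z'_q)&=\dlog a_i+\dlog(w_p-w_q)\ \in L,\\
\dlog(z'_p-z'_j)&=\dlog(z_i-z_j)
+\frac{w_p\,du_{ij}+u_{ij}\,dw_p}{1+u_{ij}w_p}\ \in L+J .\qedhere
\end{align*}
\end{proof}

\section{De Rham cohomology and acyclicity}\label{sec:acyclic}

\subsection{Acyclicity of $J(X)$}

\begin{lm}\label{lm:acyclic}
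For every disk space $X$, the complex $J(X)$ is acyclic and $L(X)\cap J(X)=0$.
\end{lm}

\begin{proof}
For $0<t\le1$ let $\psi_t(z,a)=(tz,ta)$, acting on all factors of $X$ at once. It
preserves $X$ and $X^\circ$. Under $c$ it corresponds to the linear map
$\psi_t(z,a,u)=(tz,ta,u)$, which preserves $U_X$ for all $0\le t\le1$,
\emph{including $t=0$}.

The map $\psi_t$ fixes $\dlog(z_i-z_j)$ and $\dlog a_i$, and adds $\log t$ to
$\log a_i$. So for $\lambda\in L(X)$ we have a finite sum
$\psi_t^*\lambda=\sum_k(\log t)^k\lambda_k$ with $\lambda_k\in L(X)$. For
$\omega=\zeta\wedge c^*\alpha\wedge\lambda$ as in \eqref{eq:J}, it follows that
\begin{equation}\label{eq:scale}
\psi_t^*\omega=t\sum_k(\log t)^k\,\zeta\wedge c^*\psi_t^*\alpha\wedge\lambda_k .
\end{equation}
Let $V\supset U_X$ be an open set on which $\alpha$ is holomorphic, and put
\[
V'=\{x:\psi_t(x)\in V\text{ for all }t\in[0,1]\}.
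\]
This set contains $U_X$, and it is open because $[0,1]$ is compact. The
coefficients of $\psi_t^*\alpha$ are smooth on $[0,1]\times V'$ and holomorphic in
the second variable. Thus \eqref{eq:scale} has two consequences for every
$\omega\in J(X)$. First, $\psi_t^*\omega\to0$ pointwise as $t\to0$. Second, the
integral
\[
G\omega=\int_0^1\psi_t^*\omega\,\frac{dt}{t}
\]
converges on $X$, locally uniformly with all derivatives on $X^\circ$, and lies in
$J(X)$. Indeed, for a form \eqref{eq:J} it equals
$\sum_k\zeta\wedge c^*\alpha_k\wedge\lambda_k$, where
\begin{equation}\label{eq:alphak}
\alpha_k=\int_0^1(\log t)^k\,\psi_t^*\alpha\,dt
\end{equation}
is holomorphic on $V'$. Differentiating under the integral gives $dG=Gd$.

Let $\iota$ be contraction with the vector field $\frac{d}{dt}\psi_t|_{t=1}$. It
is a derivation with
\[
\iota\,dz_i=z_i,\qquad \iota\dlog(z_i-z_j)=\iota\dlog a_i=1,\qquad
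\iota\,c^*\alpha=c^*(\iota_\eta\alpha),
\]
where $\eta=\sum(z_i\partial_{z_i}+a_i\partial_{a_i})$ is a holomorphic vector
field on $U_X$. So $\iota$ preserves $J(X)$. If $\omega\in J(X)$ is closed,
Cartan's formula gives
$t\frac{d}{dt}\psi_t^*\omega=\psi_t^*(d\iota\omega)$, and therefore
\[
\omega=\omega-\lim_{t\to0}\psi_t^*\omega=G(d\iota\omega)=d(G\iota\omega),
\qquad G\iota\omega\in J(X).
\]
This proves acyclicity.

If $\lambda\in L(X)\cap J(X)$, then at each point $\psi_t^*\lambda$ is a
polynomial in $\log t$ that tends to zero as $t\to0$. Such a polynomial vanishes
identically, and $t=1$ gives $\lambda=0$.
\end{proof}

\begin{rmk}
Applied to the error term $\dlog(1+u_{ij}w_p)$, the homotopy $G\iota$ returns
$\log(1+u_{ij}w_p)$. This is why we allow holomorphic coefficients in
\eqref{eq:J}, and not only rational ones.
\end{rmk}

\subsection{The de Rham comparison}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
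By Lemma \ref{lm:functor}, $A$ is a functor and $N$ is a subfunctor of
differential ideals. By \eqref{eq:L} and Lemma \ref{lm:acyclic},
\[
A(X)=\Arn(X)\oplus N(X),\qquad N(X)=L_+(X)\oplus J(X)\text{ is acyclic}.
\]
So the map
\[
\pi\colon A(X)\longrightarrow A(X)/N(X)=\Arn(X)\cong H^*(X)
\]
is a quasiisomorphism of cdgas. If a form $h+\nu\in\Arn(X)\oplus N(X)$ is closed,
then $\nu$ is closed and hence exact. Thus $\pi$ sends every closed form to its
cohomology class.

It follows that $\pi$ is natural. For an admissible $f\colon X\to Y$, both
$\pi f^*$ and $f^*\pi$ vanish on $N(Y)$, and both send $h\in\Arn(Y)$ to $[f^*h]$.

Pulling forms back to smooth simplices gives a natural map of cdgas
$A(X)\to\Omega(S^\infty X)$. It too sends a closed form to its class, so it is a
quasiisomorphism inducing the same map on cohomology as $\pi$. The restriction
$\Omega(SX)\to\Omega(S^\infty X)$ is natural, and it is a quasiisomorphism by
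Section \ref{sec:spaces}.
\end{proof}

\section{From forms to chains}\label{sec:chains}

Theorems \ref{thm:forms} and \ref{thm:operads} already give a chain of
quasiisomorphisms compatible with products of forms, with all the operad structure
maps and with $\LD\to\FLD$. It remains to dualize it.

Let $\cS$ be the $\infty$-category of spaces and $\cD$ the symmetric monoidal
$\infty$-category of complexes over $\cc$. Write $\CAlg$ and $\Coalg$ for the
commutative algebras and the cocommutative coalgebras in $\cD$. An operad in a
symmetric monoidal $\infty$-category means an algebra over the colored operad
whose algebras in sets are operads. We use three general facts.
\begin{enumerate}
\item[(i)] If an $\infty$-category $\mathcal C$ has small limits, evaluation at the
point is an equivalence from limit-preserving functors $\cS^{\op}\to\mathcal C$ to
$\mathcal C$ \cite[Theorem 5.1.5.6]{htt}.
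\item[(ii)] The tensor product is the categorical product in $\Coalg$. Between
cartesian monoidal $\infty$-categories, the $\infty$-category of symmetric
monoidal functors is equivalent, by the forgetful functor, to that of functors
preserving finite products \cite[Sections 3.2.4 and 2.4.1]{ha}.
\item[(iii)] For a colored operad $\mathcal O$ in sets, the category of strict
$\mathcal O$-algebras in complexes over $\cc$, localized at quasiisomorphisms, maps
by an equivalence to the $\infty$-category of $\mathcal O$-algebras in $\cD$
\cite[Theorem 4.1.1]{hinich}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Singular chains and homology are symmetric monoidal functors from spaces to $\cD$,
by the Eilenberg--Zilber and K\"unneth theorems. The diagonals lift them to
symmetric monoidal functors with values in $\Coalg$.

The algebra $C^*(K)$ dual to $C_*(K)$ and the cdga $\Omega(K)$ both define functors
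$\cS^{\op}\to\CAlg$. These preserve limits, since limits of algebras are computed
on underlying complexes. Both send the point to the initial algebra $\cc$. By (i)
they are equivalent, uniquely up to contractible choice. By (i) for $\cD$, the
underlying equivalence of complexes is integration.

Theorem \ref{thm:forms} therefore gives an equivalence $H^*\simeq C^*$ of functors
$\cP^{\op}\to\CAlg$. Disk spaces have finite-dimensional total cohomology by
\eqref{eq:arnold}. On complexes with this property, linear duality is a symmetric
monoidal antiequivalence. So we obtain an equivalence
\[
H_*\simeq C_*\colon\ \cP\longrightarrow\Coalg
\]
inducing the identity on homology. By (ii) it is an equivalence of symmetric
monoidal functors.

Evaluate it on the morphism of operads $\LD\to\FLD$ of Theorem \ref{thm:operads}.
This gives the required square of operads in $\Coalg$. Forgetting the
comultiplication gives a square of operads in $\cD$, which by (iii) is a square in
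the localization of the category of operads of chain complexes.

The maps of Theorem \ref{thm:forms} involve no choices. In this section we have
only composed and inverted equivalences and lifted along the equivalences
(i)--(iii), and each of these steps has a contractible space of choices.
\end{proof}

\section{Extension to rational coefficients}\label{sec:rational}

The formality quasiisomorphism of \cite{vaintrob} is compatible with a de Rham
rational structure, and ours has a similar property. Say that a holomorphic
function on $U_X$ is \emph{defined over $\qq$} if the coefficients of its Taylor
expansion in the centers, along $U_X\cap\{z=0\}$, are polynomials in $\qq[a,u]$. A
form is defined over $\qq$ if its coefficients are. Define $\Arn_\qq$, $L_\qq$,
$J_\qq$, $A_\qq$ and $N_\qq$ as before, using $\qq$-linear spans and forms $\alpha$
defined over $\qq$.

Let $\cP_\qq\subset\cP$ consist of the maps for which (b) holds with these rational
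spaces, and for which $F$ can be chosen to be defined over $\qq$ and to send
$\{z=0\}$ into $\{z=0\}$. By the chain rule, such an $F$ preserves forms defined
over $\qq$. So Lemma \ref{lm:functor} holds for $\cP_\qq$.

\begin{prop}
The inclusion $\LD\to\FLD$ is a morphism of operads in $\cP_\qq$. For $X$ in
$\cP_\qq$, the maps
\[
\pi\colon A_\qq(X)\longrightarrow\bigoplus_k(2\pi\sqrt{-1})^kH^k(X,\qq),
\qquad A_\qq(X)\otimes_\qq\cc\longrightarrow A(X)
\]
are natural quasiisomorphisms of cdgas, over $\qq$ and $\cc$ respectively.
\end{prop}

\begin{proof}
The first claim is read off from the proof of Theorem \ref{thm:operads}, since
$(1+u_{ij}w_p)^{-1}$ is defined over $\qq$.

In the proof of Lemma \ref{lm:acyclic}, $\iota$ preserves $J_\qq$. So does $G$,
because \eqref{eq:alphak} multiplies a monomial of total degree $m$ in $z,a,dz,da$
by
\[
\int_0^1t^m(\log t)^k\,dt=\frac{(-1)^k\,k!}{(m+1)^{k+1}}\in\qq .
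\]
Thus $A_\qq=\Arn_\qq\oplus N_\qq$ with $N_\qq$ acyclic. The generators of
$\Arn_\qq$ have periods in $2\pi\sqrt{-1}\,\mathbb Z$. Together with
\eqref{eq:arnold}, this identifies the degree $k$ part of $\Arn_\qq(X)$ with
$(2\pi\sqrt{-1})^kH^k(X,\qq)$, and $\Arn_\qq\otimes_\qq\cc$ with $\Arn$. Both maps
are therefore quasiisomorphisms, and they are natural because $\pi$ and the
inclusion $A_\qq\subset A$ are.
\end{proof}

\begin{rmk}
The auxiliary theorems of \cite{vaintrob} on log schemes, including their
definition over $\mathbb Z$, are neither used nor reproved here. We have also not
compared our equivalences, or the functor $A_\qq$, with the constructions of
\cite{vaintrob,dpp} at the chain level.
\end{rmk}

\end{document}
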